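\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\SU}{\mathcal{SU}}
\newcommand{\su}{\mathcal{SU}(r,L_0)}
\newcommand{\sus}{\mathcal{SU}^{s}(r,L_0)}
\newcommand{\urd}{\mathcal{U}(r,d)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{Quadrics of low rank and the automorphisms\\
of the moduli space of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 3$. By the
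Torelli theorem, the polarized Jacobian $J$ of $C$ has only the evident
symmetries, generated by translations, inversion and the automorphisms of
$C$. The moduli space $\su$ of semistable bundles of rank $r\geq 2$, with
fixed determinant $L_0$ of degree $d$, has symmetries of the same three
kinds. One can tensor with a point of $J[r]$. If $r\mid 2d$, one can choose
$\nu$ with $\nu^{r}=L_0^{2}$ and apply the involution
$\delta(E)=E^{\vee}\otimes\nu$. One can also pull back by an automorphism of
$C$ and correct the determinant. Kouvidakis and Pantev \cite{KP} showed that
these operations account for all automorphisms. We give a short proof of
their main theorem.

\begin{theor}\label{t1}
Suppose that $\Aut(C)$ is trivial.
\begin{enumerate}
\item For $r\nmid 2d$, the action $E\mapsto E\otimes\mu$ identifies $J[r]$
with $\Aut(\su)$.
\item For $r\mid 2d$, the homomorphism
\[
J[r]\rtimes\ZZ/2\ZZ\longrightarrow\Aut(\su),\qquad
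(\mu,\varepsilon)\longmapsto\bigl(E\mapsto\delta^{\varepsilon}(E)\otimes\mu\bigr)
\]
is onto. Its kernel is trivial when $r\geq3$ and has order two when $r=2$.
\end{enumerate}
\end{theor}

Nothing in the argument changes if $C$ has automorphisms, or if two curves
are compared. We therefore prove the following statement, which also contains
Theorem 2 of \cite{KP} and the Torelli theorem of that paper.

\begin{theor}\label{t2}
Let $C$ and $C'$ be curves of genus $g\geq3$, and let
$\Phi:\SU_C(r,L_0)\to\SU_{C'}(r,L_0')$ be an isomorphism. There are an
isomorphism $\sigma:C'\to C$ and a line bundle $\mu$ on $C'$ such that
\begin{equation}\label{forms}
\Phi(E)=\sigma^*E\otimes\mu\ \text{ for all }E,\qquad\text{or}\qquad
\Phi(E)=\sigma^*E^{\vee}\otimes\mu\ \text{ for all }E.
\end{equation}
For $r\geq3$ the map $\Phi$ has exactly one such expression. For $r=2$ it has
exactly one expression of the first kind.
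\end{theor}

The proof in \cite{KP} lifts $\Phi$ to the family of spectral Prym varieties
and computes the correspondences on the universal spectral curve. Simpler
proofs were found later for $g\geq4$. Hwang and Ramanan \cite{HR} and Sun
\cite{Su} show that $\Phi$ preserves the Hecke curves through a general
point. Biswas, G\'omez and Mu\~noz \cite{BGM} recognize the Hitchin
discriminant by the rational curves in the singular fibers, and obtain $C$ as
a dual variety. They then apply the Torelli theorem to the spectral curves,
and recover a bundle from its nilpotent cones by a theorem of Gerstenhaber.
Fringuelli \cite{Fr} extends their method to other structure groups.

The proof below needs only the quadratic part $\tr\theta^2$ of the Hitchin
map. The discriminant, singular spectral curves, rational curves, dual
varieties, nilpotent cones and the classical Torelli theorem play no part in
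it, and genus three is not a separate case.

The idea is to count ranks. By a theorem of Hitchin, the fields of quadratic
forms on the cotangent bundle of the stable locus are the forms
$q_\xi(\theta)=\xi(\tr\theta^2)$, with $\xi\in H^0(K^2)^\vee$. When $\xi$ is
evaluation at a point $x\in C$, the rank of $q_\xi$ is everywhere at most
$r^2-1$. To recognize these $\xi$, we test the rank at stable bundles $E$
whose adjoint bundle $\ad E$ is a sum of $r^2-1$ torsion line bundles. There
$q_\xi$ breaks into $r^2-1$ blocks. If no block vanishes, the bound forces
each to have rank one, and a short argument on the Jacobian shows that $\xi$
is a point of $C$. Thus $\Phi$ preserves the bicanonical curve. At a general
bundle $E$, dividing the cotangent space by the kernels of these forms gives
the fibers of $\ad E\otimes K$. Finally, the vector bundle $\ad E$ carries
only one bracket up to scale, so it determines $E$ up to twist and duality.

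The passage to the cotangent bundle is due to \cite{KP}. The recovery of
$\ad E\otimes K$ from the subspaces $H^0(\ad E\otimes K(-x))$, and of $E$
from the Lie algebra bundle $\ad E$, follows \cite{BGM}, which is the closest
earlier proof. What is new is the way these subspaces and the bracket are
found. Detecting the points of $C$ in $H^1(K^{-1})$ by a rank condition is
modeled on Griffiths' treatment of Schiffer variations \cite{G}. The
quadrics $q_\xi$ at a fixed bundle of rank two are studied, for another
purpose, in \cite{H2}.

Besides basic facts on the moduli space, we quote three classical results,
stated as Propositions \ref{hitchin}, \ref{ns} and \ref{raynaud}. Section 1
introduces the quadrics and the test bundles. Section 2 constructs $\sigma$.
Section 3 proves two facts about the adjoint bundle of a general $E$, and
Section 4 finishes the proof. Section 5 deduces the description, also due to
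\cite{KP}, of the automorphisms when the determinant is not fixed.

\bigskip
\noindent{\bf Notation and Conventions}

\medskip
\noindent
$K$: the canonical bundle. Cohomology is taken on the curve unless another
space is named.\\
$J$, $J[r]$, $\Theta$: the Jacobian, its $r$-torsion subgroup, a theta
divisor. The origin of $J$ is written $0$.\\
$\equiv$: algebraic equivalence of divisors on $J$.\\
$\ad E$: the bundle of traceless endomorphisms of $E$, self-dual by the trace
form.\\
$V_E=H^0(\ad E\otimes K)$.\\
$\sus$: the stable locus in $\su$.\\
$\urd$: the moduli space of semistable bundles of rank $r$ and degree $d$.

\medskip
\noindent
The variety $\su$ is irreducible, projective and unirational, and for
$g\geq3$ its smooth locus is $\sus$; see \cite{NR1}, \cite{Se}. Over $\sus$
the bundles $\ad E$ form an algebraic family, $H^0(\ad E)=0$, and the tangent
and cotangent spaces at $E$ are $H^1(\ad E)$ and $V_E$.

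\section{Quadrics on the cotangent bundle}

\subsection{The Hitchin map}

Let $H:T^*\sus\to W=\bigoplus_{i=2}^rH^0(K^i)$ send $\theta\in V_E$ to the
coefficients of its characteristic polynomial.

\begin{prop}[Hitchin]\label{hitchin}
Pull-back by $H$ is an isomorphism from $\CC[W]$ onto the ring of regular
functions on $T^*\sus$.
\end{prop}

This goes back to \cite{H1}; for all $r$, $d$ and $g\geq3$ see
\cite[\S2]{ABGM}. We recall the reason. A regular function extends to the
smooth moduli space of stable Higgs pairs, in which the complement of the
cotangent bundle has codimension at least two \cite[Theorem II.6]{Fa}. On
that space $H$ is onto and its general fiber is an abelian variety
\cite{H1}, \cite{BNR}, so the function descends to $W$.

For $\xi\in H^0(K^2)^\vee=H^1(K^{-1})$ and $E$ stable, define a symmetric
form on $V_E$ by
\[
q_{\xi,E}(\theta,\psi)=\xi(\tr\theta\psi).
\]
The components of $H$ have degrees $2,\dots,r$ in $\theta$. Hence every
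regular function on $T^*\sus$ which is quadratic on the fibers equals
$q_{\xi,E}(\theta,\theta)$ for a unique $\xi$.

As $g\geq3$, the bundle $K^2$ is very ample. We regard $C$ as a curve in the
space $\PP(H^0(K^2)^\vee)$ of lines in $H^0(K^2)^\vee$, a point $x$ being
the line of functionals which kill $H^0(K^2(-x))$. Up to a scalar, the
corresponding form is $q_{x,E}(\theta,\psi)=\tr(\theta(x)\psi(x))$. It is the
pull-back of a nondegenerate form on the fiber of $\ad E\otimes K$ at $x$.
Therefore
\begin{align}
\rk q_{x,E}&\leq r^2-1 &&\text{for every stable }E,\label{bound}\\
\ker q_{x,E}&=H^0(\ad E\otimes K(-x))
&&\text{if $\ad E\otimes K$ is globally generated.}\label{kernel}
\end{align}

\subsection{Bundles with prescribed monodromy}

Let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\pi_1(C)$. Put
$\zeta=e^{\pm2\pi i/r}$, the sign being fixed by the orientation convention
in the next statement.

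\begin{prop}[Narasimhan--Seshadri \cite{NS}]\label{ns}
Let $A_i,B_i\in U(r)$ act irreducibly on $\CC^r$ and satisfy
$\prod_i A_iB_iA_i^{-1}B_i^{-1}=\zeta^d$. There is a stable bundle $E$ of
rank $r$ and degree $d$ such that $\End E$ is the flat bundle on which
$a_i,b_i$ act through conjugation by $A_i,B_i$. Moreover, the holomorphic
sections of a flat unitary bundle are flat, and such a bundle is stable if
its monodromy is irreducible.
\end{prop}

After a twist by a line bundle of degree zero, $E$ has determinant $L_0$. Let
$P=\mathrm{diag}(1,\zeta,\dots,\zeta^{r-1})$ and let $Q$ be the cyclic
permutation matrix with $PQ=\zeta QP$. We always take
\[
A_1=P,\qquad B_1=Q^d,\qquad B_2=\dots=B_g=1.
\]
The relation then holds for any $A_2,\dots,A_g$, and we make two choices. The
first gives bundles fixed by a subgroup of $J[r]$, of a kind familiar from
\cite{NR2}.

\begin{lem}\label{split}
Every $\eta_0\in J[r]$ lies in a subgroup $\Gamma\subset J[r]$ of order $r^2$
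for which there is an $E\in\sus$ with
\begin{equation}\label{sum}
\ad E\cong\bigoplus_{\eta\in\Gamma\setminus0}\eta .
\end{equation}
\end{lem}

\begin{proof}
The monodromy of $\eta_0$ is a power of the character $\zeta^{\alpha}$, for
some primitive class $\alpha\in H^1(C,\ZZ)$. Choose the standard generators
so that $\alpha$ is $1$ on $a_1$ and $0$ on the others. Take $A_2=Q$, and
$A_i=1$ for $i>2$. The matrices $P^jQ^k$, $0\leq j,k<r$, form a basis of
$\End\CC^r$, so the action on $\CC^r$ is irreducible. The monodromy of
$\End E$ factors through a surjection $\pi_1(C)\to(\ZZ/r\ZZ)^2$ whose first
coordinate is $\alpha$. The $P^jQ^k$ are eigenvectors for it, and each
character of $(\ZZ/r\ZZ)^2$ occurs once. Let $\Gamma$ be the group of flat
line bundles given by these characters.
\end{proof}

\begin{lem}\label{dense}
There is an $E_1\in\sus$ such that $\ad E_1$ is stable and
$\Hom(\wedge^2\ad E_1,\ad E_1)$ is spanned by the bracket.
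\end{lem}

\begin{proof}
Let $A_2$ generate a dense subgroup of the diagonal torus of $U(r)$, let the
first column $u$ of $A_3$ have no zero entry, and let $A_i=1$ for $i>3$.
Consider the closed group generated by $A_2$ and $A_3$. Its complexified Lie
algebra contains the diagonal matrices, so it is their sum with some root
spaces. It also contains $uu^*$, which has no zero entry. Hence the group is
$U(r)$.

By Proposition \ref{ns}, $\ad E_1$ is stable, and the homomorphisms in
question are the invariant trilinear forms on $\mathfrak{sl}_r$ which are
skew in the first two variables. By classical invariant theory, the invariant
trilinear forms on $\mathfrak{sl}_r$ are spanned by $\tr(XYZ)$ and
$\tr(YXZ)$. The skew ones are thus the multiples of $\tr([X,Y]Z)$.
\end{proof}

\section{The bicanonical curve}

\subsection{Torsion points of the Jacobian}

The test bundles of Lemma \ref{split} involve only finitely many points of
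$J$. The next lemma shows that these are enough. Finer results on torsion
points lying on theta divisors can be found in \cite{P}.

\begin{lem}\label{torsion}
An effective divisor $Z\equiv2\Theta$ on $J$ does not contain $J[r]$.
\end{lem}

\begin{proof}
Translate $\Theta$ so that it misses $J[r]$, and let $m:J\to J$ be
multiplication by $r$. The ideal sheaf of $J[r]$ is $m^*I_0$, where $I_0$ is
that of the origin, and $m_*\OO_J$ is the sum of the $r$-torsion line bundles
on $J$. Hence
\[
H^0\bigl(J,m^*I_0\otimes m^*\OO(\Theta)\bigr)
=\bigoplus_{\eta\in J[r]}H^0\bigl(J,I_0\otimes\OO(\Theta_\eta)\bigr)=0,
\]
because the translate $\Theta_\eta$ is the only member of its linear system
and misses $0$. So no member of $|m^*\Theta|$ contains $J[r]$. But
$m^*\Theta-Z\equiv(r^2-2)\Theta$ is ample, and an ample line bundle on an
abelian variety has a nonzero section. So some member of $|m^*\Theta|$
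contains $Z$.
\end{proof}

\subsection{Forms of rank one}

For $\xi\in H^1(K^{-1})$ and $\eta\in J\setminus0$, cup product gives a map
between spaces of dimension $g-1$,
\[
\xi_\eta:H^0(K\otimes\eta)\longrightarrow
H^1(\eta)=H^0(K\otimes\eta^{-1})^\vee,\qquad \xi_\eta(s)(t)=\xi(st).
\]
To study it we use the following result; see \cite[\S\S1.6--1.8]{R} and
\cite{B}.

\begin{prop}[Raynaud]\label{raynaud}
If $G$ is a semistable bundle of rank $2$ and degree $2g-2$ on $C$, then
$\{\eta\in J: H^0(G\otimes\eta)\neq0\}$ is the support of an effective
divisor $\equiv2\Theta$.
\end{prop}

\begin{lem}\label{rankone}
If $\rk\xi_\eta=1$ for all $\eta\in J[r]\setminus0$, then $[\xi]$ is a point
of $C$.
\end{lem}

\begin{proof}
Let $0\to\OO\to G\to K\to0$ be the extension with class $\xi$. After
tensoring with $\eta$, its coboundary map is $\xi_\eta$. Thus
\[
h^0(G\otimes\eta)=g-2>0\qquad\text{for }\eta\in J[r]\setminus0 .
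\]
Also $h^0(G)>0$. By Proposition \ref{raynaud} and Lemma \ref{torsion}, $G$ is
not semistable, so it has a line subbundle of degree at least $g$. This
subbundle maps nontrivially to $K$. We obtain an effective divisor $D$ of
degree $k\leq g-2$ and an exact sequence
\[
0\longrightarrow K(-D)\longrightarrow G\longrightarrow\OO(D)\longrightarrow0,
\]
in which the first map lifts the inclusion $K(-D)\subset K$.

Choose a divisor $D'\geq D$ of degree $g-1$. Each of the conditions
$h^0(\eta(D'))>0$ and $h^0(\eta^{-1}(D'))>0$ defines a translate of $\Theta$
through $0$. By Lemma \ref{torsion}, some $\eta\in J[r]$ lies on neither. For
this $\eta$ we have $\eta\neq0$, $H^0(\eta(D))=0$ and
$H^1(K(-D)\otimes\eta)=0$. Riemann--Roch gives
\[
g-2=h^0(G\otimes\eta)=h^0(K(-D)\otimes\eta)=g-1-k .
\]
So $D$ is a single point $x$. The extension splits over $K(-x)$, that is,
$\xi$ maps to zero in $H^1(K^{-1}(x))=H^0(K^2(-x))^\vee$. Hence $[\xi]=x$.
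\end{proof}

\subsection{The map $\sigma$}

Let $\Phi$ be as in Theorem \ref{t2}. It preserves the smooth loci, so for
stable $E$ the bundle $E'=\Phi(E)$ is stable and the codifferential is an
isomorphism $d\Phi^*:V_{E'}\to V_E$. By Proposition \ref{hitchin}, applied to
both curves, there is a unique linear isomorphism
$\varphi:H^0(K_{C'}^2)^\vee\to H^0(K_C^2)^\vee$ such that
\begin{equation}\label{phi}
q_{\varphi(\xi'),E}(d\Phi^*\theta,d\Phi^*\psi)=q_{\xi',E'}(\theta,\psi)
\end{equation}
for all $\xi'$, all stable $E$ and all $\theta,\psi\in V_{E'}$.

\begin{prop}\label{curve}
The projectivization of $\varphi$ restricts to an isomorphism
$\sigma:C'\to C$.
\end{prop}

\begin{proof}
For each $\eta\in J[r]\setminus0$, the condition $\xi_\eta=0$ defines a
proper linear subspace, since a product $st$ of nonzero sections is nonzero.
The irreducible curve $\varphi(C')$ lies in no hyperplane. So all but
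finitely many of its points $[\xi]$ satisfy $\xi_\eta\neq0$ for every
$\eta\in J[r]\setminus0$. Fix such a point.

Take $E$ and $\Gamma$ as in Lemma \ref{split}, so that
$V_E=\bigoplus_{\eta\in\Gamma\setminus0}H^0(K\otimes\eta)$. A map
$\eta\otimes\eta'\to\OO$ vanishes unless $\eta'=\eta^{-1}$. The trace form,
being nondegenerate, therefore pairs the summand $\eta$ of (\ref{sum})
perfectly with $\eta^{-1}$ and trivially with the other summands. It follows
that $q_{\xi,E}$, viewed as a map $V_E\to V_E^\vee$, is a direct sum of
nonzero multiples of the maps $\xi_\eta$. By (\ref{phi}), and by
(\ref{bound}) for the curve $C'$,
\[
\sum_{\eta\in\Gamma\setminus0}\rk\xi_\eta=\rk q_{\xi,E}\leq r^2-1 .
\]
The sum has $r^2-1$ positive terms, so each term is $1$. The groups $\Gamma$
cover $J[r]$, and Lemma \ref{rankone} gives $[\xi]\in C$. The irreducible
curves $\varphi(C')$ and $C$ thus have infinitely many common points, and so
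they coincide.
\end{proof}

\section{The adjoint bundle of a general stable bundle}

\subsection{Global generation}

For $g\geq4$ the next statement is contained in \cite[Proposition 3.2]{HR}
and \cite[Lemma 2.2]{BGM}, where it is proved by induction on the rank. A
tangent space computation at a test bundle gives it for all $g\geq3$.

\begin{prop}\label{generated}
For $E$ in a dense open subset of $\sus$, the bundle $\ad E\otimes K$ is
globally generated.
\end{prop}

\begin{proof}
By Serre duality we need $H^0(\ad E(x))=0$ for all $x\in C$. Since
$H^0(\ad E)=0$, this space is the kernel of the coboundary map
$\ad E(x)|_x\to H^1(\ad E)$, and the same holds in families. Hence the
triples $(E,x,[\theta])$ with $0\neq\theta\in H^0(\ad E(x))$ form a closed
subscheme $I$ of a projective bundle over $\sus\times C$. The projection
$I\to\sus$ is proper, so it is enough to show that it is not onto.

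Suppose it is onto. Then so is its restriction to some irreducible component
of $I$. This component has dimension at least $N=\dim\sus$, and it contains a
point $(E,x,[\theta])$ with $E$ as in Lemma \ref{split}. At this point the
fiber of $I\to C$ has dimension at least $N-1$. Put $b=h^0(\ad E(x))$ and let
$\rho$ be the rank of
\[
H^1(\ad E)\longrightarrow H^1(\ad E(x)),\qquad v\longmapsto[v,\theta].
\]
The section $\theta$ extends to the first order deformation $v$ of $E$
exactly when $[v,\theta]=0$, and the extensions of $[\theta]$ then depend on
$b-1$ parameters. So the Zariski tangent space of the fiber has dimension
$N-\rho+b-1$, and we get $\rho\leq b$. We reach a contradiction by showing
that $\rho>b$. Note that $\rho$ is also the rank of the transposed map
\begin{equation}\label{petri}
H^0(\ad E\otimes K(-x))\longrightarrow V_E,\qquad\psi\longmapsto[\theta,\psi].
\end{equation}

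Let $r\geq3$. Each summand $\eta\otimes K(-x)$ of $\ad E\otimes K(-x)$ has
degree $2g-3\geq g$, and so has a nonzero section. At a general point $p$ the
values $\psi(p)$ therefore fill the fiber. The centralizer of the non-scalar
matrix $\theta(p)$ has dimension at most $(r-1)^2+1$, whence $\rho\geq2r-2$.

On the other hand, by (\ref{sum}) there are exactly $b+1$ points $y$ with
$\OO(y-x)\in\Gamma$, counting $x$ itself. Their $b(b+1)$ differences
$\OO(y-y')$, $y\neq y'$, lie in $\Gamma\setminus0$. A nonzero point of $J$ is
such a difference in at most two ways. Indeed, a second expression
$y-y'\sim z-z'$ gives distinct equivalent divisors $y+z'$ and $z+y'$, so that
$C$ is hyperelliptic and $z',z$ are the conjugates of $y,y'$. Hence
\[
b(b+1)\leq2(r^2-1)<(2r-2)(2r-1),
\]
and $b<2r-2\leq\rho$.

Let $r=2$. The source of (\ref{petri}) has dimension $3(g-2)+b$ by
Riemann--Roch. The kernel consists of the sections of a line subbundle of
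$\ad E\otimes K(-x)$. By (\ref{sum}) this line bundle injects into some
$K\otimes\eta$ with $\eta\neq0$, so the kernel has dimension at most $g-1$.
Hence $\rho\geq b+2g-5>b$.
\end{proof}

\subsection{The bracket}

\begin{prop}\label{bracket}
Every $E$ in a dense open subset of $\sus$ has the following property. If $F$
has rank $r$ and $\ad E\cong\ad F$ as vector bundles, then $E$ is the tensor
product of $F$ or $F^\vee$ with a line bundle.
\end{prop}

\begin{proof}
By Lemma \ref{dense} and semicontinuity, the bracket spans
$\Hom(\wedge^2\ad E,\ad E)$ for $E$ in a dense open set. For such $E$, an
isomorphism $f:\ad E\to\ad F$ satisfies $f^{-1}[fX,fY]=c[X,Y]$ for a constant
$c\neq0$. So $f/c$ is an isomorphism of Lie algebra bundles.

The identity component of $\Aut(\mathfrak{sl}_r)$ is $PGL_r$. It is the whole
group for $r=2$, and for $r\geq3$ there is one more component, that of
$X\mapsto-X^t$. The curve is connected. Hence, after composing if necessary
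with the isomorphism $\ad F\to\ad F^\vee$, $X\mapsto-X^t$, the map $f/c$ is
induced by an isomorphism of $\PP(E)$ with $\PP(F)$ or $\PP(F^\vee)$ over the
curve. This is the assertion.
\end{proof}

\section{Proof of the main theorem}

\subsection{The form of $\Phi$}

Let $\Phi$ be as in Theorem \ref{t2}, and let $\sigma$ be given by
Proposition \ref{curve}. Take $E$ in the dense open set where both $E$ and
$E'=\Phi(E)$ satisfy Propositions \ref{generated} and \ref{bracket}. On $C'$
we have two surjective evaluation maps
\[
V_{E'}\otimes\OO_{C'}\longrightarrow\ad E'\otimes K_{C'},\qquad
V_E\otimes\OO_{C'}\longrightarrow\sigma^*(\ad E\otimes K_C).
\]
By (\ref{kernel}), their kernels at $y\in C'$ are $\ker q_{y,E'}$ and
$\ker q_{\sigma(y),E}$. By (\ref{phi}), $d\Phi^*$ carries the first onto the
second, and so it induces an isomorphism of the quotient bundles. As
$\sigma^*K_C\cong K_{C'}$, we get $\ad E'\cong\ad\sigma^*E$. Proposition
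\ref{bracket} now gives
\[
E'\cong\sigma^*E\otimes\mu\qquad\text{or}\qquad
E'\cong\sigma^*E^\vee\otimes\mu .
\]
Taking determinants, $\mu^r=L_0'\otimes\sigma^*L_0^{-1}$ in the first case
and $\mu^r=L_0'\otimes\sigma^*L_0$ in the second. This leaves finitely many
formulas, and each defines a morphism $\SU_C(r,L_0)\to\SU_{C'}(r,L'_0)$. The
closed sets on which these morphisms agree with $\Phi$ cover a dense subset
of an irreducible variety. One of them is therefore the whole variety, which
proves (\ref{forms}).

\subsection{Uniqueness}

Suppose $\Phi$ is given by one of the formulas (\ref{forms}). The inverse of
its codifferential is $\theta\mapsto\sigma^*\theta$ or
$\theta\mapsto-\sigma^*\theta^t$, and both send $\tr\theta^2$ to
$\sigma^*\tr\theta^2$. So $\sigma$ is the map of Proposition \ref{curve}, and
it is determined by $\Phi$. Two different expressions for $\Phi$ would then
give, for the bundle $E_1$ of Lemma \ref{dense}, either
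$E_1\cong E_1\otimes\lambda$ with $\lambda\in J\setminus0$, or
$E_1\cong E_1^\vee\otimes\lambda$ for some line bundle $\lambda$. The second
alternative arises only when the expressions are of different kinds.

The first is impossible, because
$\End E_1\otimes\lambda=\lambda\oplus(\ad E_1\otimes\lambda)$ is a sum of
nontrivial stable bundles of degree zero and has no sections. The second,
combined with $X\mapsto-X^t$, gives an automorphism of the Lie algebra bundle
$\ad E_1$, which is outer on the fibers if $r\geq3$. But $\ad E_1$ is stable,
so this automorphism is a scalar, and the only nonzero scalar preserving the
bracket is $1$. Hence $r=2$. In that case $E^\vee\cong E\otimes L_0^{-1}$ for
all $E$, so every map of the second kind is also of the first kind. This
completes the proof of Theorem \ref{t2}. \qed

\subsection{Curves without automorphisms}

Take $C'=C$ and $L_0'=L_0$, with $\Aut(C)$ trivial. The maps of the first
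kind are $E\mapsto E\otimes\mu$ with $\mu\in J[r]$. A map of the second kind
requires an $r$-th root of $L_0^2$, which exists exactly when $r\mid2d$.
These maps are then $E\mapsto\delta(E)\otimes\mu$ with $\mu\in J[r]$, and
$\delta(E\otimes\mu)=\delta(E)\otimes\mu^{-1}$. So Theorem \ref{t1} follows
from Theorem \ref{t2}. For $r=2$ the kernel is generated by
$(L_0\otimes\nu^{-1},1)$. \qed

\section{The automorphisms of $\urd$}

Every point of $\urd$ has the form $E\otimes\eta$ with $E\in\su$ and
$\eta\in J$. In these terms Theorem 3 of \cite{KP} reads as follows, where
$E^+=E$ and $E^-=E^\vee$.

\begin{prop}
Every automorphism $\Phi$ of $\urd$ has the form
\[
\Phi(E\otimes\eta)=\sigma^*E^{\pm}\otimes\mu\otimes\tau(\eta),
\]
where $\sigma\in\Aut(C)$, $\mu$ is a line bundle, and $\tau$ is a group
automorphism of $J$ which agrees with $\pm\sigma^*$ on $J[r]$. The minus sign
can occur only if $r\mid2d$.
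\end{prop}

\begin{proof}
The fibers of the determinant map are unirational, so they have no
nonconstant maps to an abelian variety. Applying this to $\det\circ\,\Phi$
and $\det\circ\,\Phi^{-1}$, we see that $\Phi$ permutes the fibers. Say it
sends $\su$ to $\SU(r,L_1)$. The morphism
$\eta\mapsto\det\Phi(E\otimes\eta)\otimes L_1^{-1}$ is independent of
$E\in\su$ and fixes $0$, so it is an endomorphism of $J$. Its kernel is
$J[r]$. Hence it equals $\eta\mapsto\tau(\eta)^r$ for a group automorphism
$\tau$.

For each $\eta$, the formula
$\Phi_\eta(E)=\Phi(E\otimes\eta)\otimes\tau(\eta)^{-1}$ defines an
isomorphism $\su\to\SU(r,L_1)$. By Theorem \ref{t2} there are only finitely
many of these. Since $J$ is connected, $\Phi_\eta(E)$ does not depend on
$\eta$, and (\ref{forms}) gives the stated form. For $\eta\in J[r]$ we have
$\Phi_0(E\otimes\eta)=\Phi_0(E)\otimes\tau(\eta)$, so uniqueness in Theorem
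\ref{t2} yields $\tau(\eta)=\sigma^*\eta^{\pm1}$. With the minus sign,
comparing degrees gives $r\deg\mu=2d$.
\end{proof}

\end{document}
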